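\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{indentfirst}
\usepackage[a4paper]{geometry}

\newtheorem{theoremletters}{Theorem}
\renewcommand{\thetheoremletters}{\Alph{theoremletters}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\op}{\operatorname}
\newcommand{\ce}[2]{\op{C}_{#1}(#2)}
\newcommand{\no}[2]{\op{N}_{#1}(#2)}
\newcommand{\rad}[2]{\op{O}_{#1}(#2)}
\newcommand{\ze}[1]{\op{Z}(#1)}
\newcommand{\fit}[1]{\op{F}(#1)}

\begin{document}

\title{\bf A short proof of a theorem on class sizes in mutually permutable products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Felipe, Mart\'inez-Pastor and Ortiz-Sotomayor on mutually permutable products $G=AB$ in which the $p$-regular elements of prime power order of the factors have class sizes not divisible by $p^2$. The proof shows that permutability is needed only to obtain solubility, and only for $p=2$.
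\end{abstract}

\section{Introduction}

Only finite groups appear in this paper. Chillag and Herzog \cite{CH} began the study of groups with square-free conjugacy class sizes, and Cossey and Wang \cite{CW} passed to a single prime $p$, assuming that $p^2$ divides no class size. Liu, Wang and Wei \cite{LWW} restricted the set of elements to be tested, and Qian and Wang \cite{QW} reduced it to the $p$-regular elements (those of order prime to $p$) of prime power order. Ballester-Bolinches, Cossey and Li \cite{BCL} studied such conditions in \emph{mutually permutable products}, that is, groups $G=AB$ in which each of the subgroups $A$, $B$ permutes with all subgroups of the other.

We write $x^G$ for the conjugacy class of $x$ in $G$; other notation follows \cite{DH}. For a product $G=AB$ of two subgroups and a prime $p$, we consider the condition
\begin{equation}
p^2 \nmid \abs{x^G} \text{ for all $p$-regular elements $x\in A\cup B$ of prime power order.} \tag{$*_p$}
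\end{equation}
Our aim is a simpler proof of the main theorem of Felipe, Mart\'inez-Pastor and Ortiz-Sotomayor \cite[Theorem B]{FMO}, which unites these two lines of work.

\begin{theoremletters}\label{main}
Let $G=AB$ be a mutually permutable product satisfying $(*_p)$, where $\gcd(p-1,\abs{G})=1$. Then $G$ is soluble and $p$-nilpotent, and $G/\rad{p}{G}$ has elementary abelian Sylow $p$-subgroups.
\end{theoremletters}

In \cite{FMO}, solubility is deduced from the case $G=A=B$, quoted from \cite{QW}, and from the theorem of Beidleman and Heineken \cite{BH} that one of the factors has a non-trivial core. The other two conclusions take three further minimal counterexample arguments. The later paper \cite{FMO2} extends the first two conclusions to core-factorisations and vanishing elements, and there the existence of a non-trivial core is part of the hypothesis.

We use none of these results. Solubility comes from two observations on involutions, Lemmas \ref{simple} and \ref{subnormal}. The rest is a direct argument, without induction, which works for any factorisation.

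\begin{theoremletters}\label{soluble}
Let the soluble group $G=AB$ be a product of two arbitrary subgroups satisfying $(*_p)$, and let $P$ be a Sylow $p$-subgroup of $G$. Then:

\emph{(1)} $\Phi(P)$ is normal in $G$. In particular, $P/\rad{p}{G}$ is elementary abelian.

\emph{(2)} If $\gcd(p-1,\abs{G})=1$, then $G$ is $p$-nilpotent.
\end{theoremletters}

Beyond textbook facts, our proof of Theorem \ref{main} quotes two general theorems, which serve only to prove solubility. The Feit--Thompson theorem is unavoidable, since every group of odd order satisfies the hypotheses for $p=2$. The Fein--Kantor--Schacher theorem on fixed-point-free permutations is applied once. It rests on the classification of finite simple groups, so our proof, like that of \cite{FMO}, depends on the classification. However, we examine no individual simple group.

The Fein--Kantor--Schacher theorem is a familiar tool in this subject (see \cite{LWW}). We combine it with the sign argument that underlies Thompson's transfer lemma. A stronger form of the resulting Lemma \ref{simple}, with a real element, was proved by Tong-Viet \cite[Proposition 3.1]{TV} by going through the families of simple groups. Lemma \ref{subnormal} is an elementary substitute for the theorem of \cite{BH}. The use of a self-centralising $\rad{p}{G}$ in Theorem \ref{soluble} (2) is standard; compare \cite[Section 4]{TV}.

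Permutability can also be removed from \cite[Theorem C]{FMO}.

\begin{theoremletters}\label{psuper}
Let the $p$-soluble group $G=AB$ be a product of two arbitrary subgroups satisfying $(*_p)$. Then $G$ is $p$-supersoluble.
\end{theoremletters}

Section \ref{prelim} lists the tools. In Section \ref{fixed} we prove Theorems \ref{soluble} and \ref{main}, and then Theorem \ref{psuper}. Section \ref{squarefree}, which is not needed for these results, gives short proofs of the four remaining theorems of \cite{FMO}.

\section{Preliminary results}\label{prelim}

The first two lemmas are well known.

\begin{lemma}\label{basic}
Let $N$ be a normal subgroup of $G$, and let $x\in G$.

\emph{(a)} Both $\abs{N:\ce{N}{x}}$ and $\abs{(xN)^{G/N}}$ divide $\abs{x^G}$. Hence $\abs{x^S}$ divides $\abs{x^G}$ whenever $x$ lies in a subnormal subgroup $S$.

\emph{(b)} If $G=AB$ satisfies $(*_p)$, or is a mutually permutable product, then the same is true of $G/N=(AN/N)(BN/N)$.
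\end{lemma}

\begin{proof}
The first number in (a) equals $\abs{N\ce{G}{x}:\ce{G}{x}}$, and the second divides $\abs{G:N\ce{G}{x}}$. For (b), note that the $q$-elements and the subgroups of $AN/N$ are images of $q$-elements and subgroups of $A$, and likewise for $B$.
\end{proof}

\begin{lemma}[{\cite[1.3.2]{AFG}}]\label{hall}
Let $G=AB$, and suppose that $\pi$ consists of one prime or that $G$ is $\pi$-separable. Then some Hall $\pi$-subgroup of $G$ is the product of a Hall $\pi$-subgroup of $A$ and a Hall $\pi$-subgroup of $B$.
\end{lemma}

\begin{proof}
Take Hall $\pi$-subgroups $X$, $Y$, $H$ of $A$, $B$, $G$ with $X\leqslant H$. Then $Y\leqslant H^{ab}$ for some $a\in A$ and $b\in B$. The subset $X^aY^{b^{-1}}$ of $H^a$ has at least $\abs{A}_\pi\abs{B}_\pi/\abs{A\cap B}_\pi=\abs{G}_\pi$ elements, so it equals $H^a$.
\end{proof}

\begin{theorem}[Feit--Thompson \cite{FT}]\label{FT}
Groups of odd order are soluble.
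\end{theorem}

\begin{theorem}[Fein--Kantor--Schacher \cite{FKS}]\label{FKS}
If $H$ is a proper subgroup of a group $G$, then some element of $G$ of prime power order has no conjugate in $H$.
\end{theorem}

The last result is needed only for Theorem \ref{psuper}.

\begin{theorem}[It\^o \cite{ITO}]\label{ito}
If a non-trivial group is the product of two abelian subgroups, then one of them contains a non-trivial normal subgroup of the whole group.
\end{theorem}

\section{Class sizes with $p$-part at most $p$}\label{fixed}

We start with the two observations on involutions.

\begin{lemma}\label{simple}
Every non-abelian simple group $S$ has an element $x$ of odd prime power order such that $4$ divides $\abs{x^S}$.
\end{lemma}

\begin{proof}
By Theorem \ref{FT} we can choose an involution $t$ in the centre of a Sylow $2$-subgroup of $S$. By Theorem \ref{FKS}, some element $x$ of prime power order has no conjugate in $\ce{S}{t}$. As $\ce{S}{t}$ contains a Sylow $2$-subgroup, $x$ has odd order. Now $t$ acts on $x^S$ by conjugation without fixed points, that is, as a product of $\abs{x^S}/2$ transpositions. This permutation is even, because $S$ has no subgroup of index $2$. So $4$ divides $\abs{x^S}$.
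\end{proof}

\begin{lemma}\label{subnormal}
If $G=AB$ is a mutually permutable product of even order, then $A$ or $B$ contains a non-trivial subnormal subgroup of $G$.
\end{lemma}

\begin{proof}
We may assume that $\abs{A}$ is even. Let $T\neq1$ be the subgroup generated by the involutions of $A$, and let $K$ be its normal closure in $G$. For each involution $t\in A$, the subgroup $B$ has index at most $2$ in the group $B\langle t\rangle$. Hence $T$ normalises $B$. Since $T$ is normal in $A$, we have $K=\langle T^b : b\in B\rangle\leqslant TB$. Therefore $K=T(K\cap B)$ and $K\cap B\trianglelefteq K\trianglelefteq G$. If $K\cap B\neq 1$, it is the required subgroup. Otherwise $K=T\leqslant A$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{soluble}]
(1) Suppose that $\no{G}{\Phi(P)}$ lies in a maximal subgroup $M$ of $G$. Since $G$ is soluble and $P\leqslant M$, the index $\abs{G:M}$ is a power of a prime $q\neq p$. By Lemma \ref{hall} there is a Sylow $q$-subgroup $Q=(Q\cap A)(Q\cap B)$ of $G$. Then $G=MQ$, so $M\cap Q$ lies in a maximal subgroup $R$ of $Q$, and $R$ is normal in $Q$.

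Let $x\in (Q\cap A)\cup(Q\cap B)$. By $(*_p)$, a Sylow $p$-subgroup of $\ce{G}{x}$ has index at most $p$ in some $P^g$, and so contains $\Phi(P)^g$. Thus $x\in \no{G}{\Phi(P)}^g\leqslant M^g$. Writing $g=my$ with $m\in M$ and $y\in Q$, we obtain
\[
x\in M^y\cap Q=(M\cap Q)^y\leqslant R .
\]
Hence $Q=(Q\cap A)(Q\cap B)\leqslant R$, a contradiction. So $\Phi(P)$ is normal in $G$, and therefore lies in $\rad{p}{G}$.

(2) By Lemma \ref{basic} (b) we may assume that $\rad{p'}{G}=1$, and we must show that $G$ is a $p$-group. Here $U=\rad{p}{G}$ is the Fitting subgroup of the soluble group $G$, so $\ce{G}{U}\leqslant U$.

Let $x\in A\cup B$ be $p$-regular of prime power order $n$. By Lemma \ref{basic} (a), $C=\ce{U}{x}$ has index at most $p$ in $U$, so it is normal in $U$. Since $\gcd(p-1,n)=1$, the element $x$ acts trivially on $U/C$. Given $u\in U$, we thus have $u^x=uc$ with $c\in C$. Then $u=u^{x^n}=uc^n$, which forces $c=1$. Hence $x\in\ce{G}{U}\leqslant U$, and $x=1$. It follows that $A$ and $B$ are $p$-groups, and so is $G=AB$.
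\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In view of Theorem \ref{soluble}, it is enough to show that $G$ is soluble. We use induction on $\abs{G}$. By Theorem \ref{FT} we may assume that $\abs{G}$ is even, and then $\gcd(p-1,\abs{G})=1$ gives $p=2$. By Lemma \ref{subnormal}, one of the factors contains a minimal subnormal subgroup $S$ of $G$, and $S$ is simple. If $S$ were non-abelian, Lemmas \ref{simple} and \ref{basic} (a) would contradict $(*_2)$. So $S$ has prime order $r$ and, being subnormal, lies in $\rad{r}{G}$. By Lemma \ref{basic} (b) and induction, $G/\rad{r}{G}$ is soluble, and hence so is $G$.
\end{proof}

This completes the proof of the main theorem. In the next proof, a determinant takes the place of \cite[Lemma 2.4]{BCL}.

\begin{proof}[Proof of Theorem \ref{psuper}]
By Lemma \ref{basic} (b), it suffices to show that a minimal normal $p$-subgroup $V$ of $G$ has dimension $1$ over $\mathbb{F}_p$. Let $X=G/\ce{G}{V}\leqslant\op{GL}(V)$. This group is irreducible, so $\rad{p}{X}=1$. By Lemma \ref{hall}, it has a Hall $p'$-subgroup $H=H_AH_B$, with $H_A$ and $H_B$ contained in the images of $A$ and $B$. By Lemma \ref{basic} (a), each non-trivial $x\in H_A\cup H_B$ of prime power order is a \emph{reflection}: $V=[V,x]\oplus\ce{V}{x}$, where $[V,x]$ is a line and $\det x\neq1$. So the determinant is injective on $H_A$ and on $H_B$, and these groups are cyclic.

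We claim that $H$ is diagonalisable on every $H$-invariant subspace $W$. If $H$ acts non-trivially on $W$, then by Theorem \ref{ito} its image in $\op{GL}(W)$ has a normal subgroup of prime order generated by the restriction of a reflection $x$. The decomposition $W=[W,x]\oplus\ce{W}{x}$ is then $H$-invariant and $[W,x]$ is a line. The claim follows by induction on $\dim W$.

In particular, $H$ is abelian. It contains $\rad{p'}{X}$, which contains its own centraliser because $X$ is $p$-soluble and $\rad{p}{X}=1$. Thus $H=\rad{p'}{X}$. If $H=1$, then $X=1$ and we are done. Otherwise $H$ contains a reflection, so $p$ is odd. A non-trivial Sylow subgroup $Q$ of $H$ is normal in $X$ and is generated by at most two reflections, so $V=[V,Q]$ has dimension at most $2$. Hence $X$ permutes the at most two common eigenspaces of $H$, and it fixes each of them because $\abs{X:H}$ is odd. By irreducibility, $H$ consists of scalars. Since one of these is a reflection, $\dim V=1$.
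\end{proof}

\section{The square-free case}\label{squarefree}

We now recover the other theorems of \cite{FMO}. The first extends a result of Knoche \cite{KNO}, and the opening step of its proof is the same as in \cite{FMO}.

\begin{theorem}[{\cite[Theorem A]{FMO}}]\label{pgroup}
Let $P=AB$ be a $p$-group with $\abs{x^P}\leq p$ for all $x\in A\cup B$. Then $P'\leqslant\Phi(P)\leqslant\ze{P}$, and $P'$ is elementary abelian of order at most $p^2$.
\end{theorem}

\begin{proof}
Every $x\in A\cup B$ centralises $\Phi(P)$, so $P'\leqslant\Phi(P)\leqslant\ze{P}$. Commutation is therefore multiplicative in each variable, $P'$ is elementary abelian, and $P'=[P,A][P,B]$. For non-central $x\in A\cup B$, the group $[P,x]\cong P/\ce{P}{x}$ has order $p$.

Suppose that $x,y\in A$ are non-central and $[P,x]\neq[P,y]$. From $[g,xy]=[g,x][g,y]$ we get $\ce{P}{xy}=\ce{P}{x}\cap\ce{P}{y}$. This has index at most $p$, so $\ce{P}{x}=\ce{P}{y}$. Choose $w\in A\cup B$ outside this subgroup. Then $[P,x]=\langle[w,x]\rangle=[P,w]=\langle[w,y]\rangle=[P,y]$, a contradiction. Hence $\abs{[P,A]}\leq p$, and similarly $\abs{[P,B]}\leq p$.
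\end{proof}

\begin{theorem}[{\cite[Theorem D]{FMO}}]
Let $G=AB$ be supersoluble, and suppose that $\abs{x^G}$ is square-free for all $x\in A\cup B$ of prime power order. Then $G'$ is abelian with elementary abelian Sylow subgroups, and $\abs{\fit{G}'}_p\leq p^2$ for each prime $p$.
\end{theorem}

\begin{proof}
As $G'$ is nilpotent, it is enough to show, for each $p$, that $\rad{p}{G'}$ is elementary abelian and that $\abs{\rad{p}{G}'}\leq p^2$. For this we may assume that $\rad{p'}{G}=1$. Then $G'$ is a $p$-group, so by Lemma \ref{hall} there are a normal Sylow $p$-subgroup $P=(P\cap A)(P\cap B)$ and an abelian complement $H=(H\cap A)(H\cap B)$. By Theorem \ref{pgroup}, $P'$ is an elementary abelian subgroup of $\ze{P}$ of order at most $p^2$. Since $G'=P'[P,H]$, it remains to show that $W=[P,x]$ is central in $P$ and has order at most $p$, for each $x\in(H\cap A)\cup(H\cap B)$ of prime power order.

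The subgroup $C=\ce{P}{x}$ has index at most $p$ in $P$, so it is normal in $P$. For $g\in P$ and $c\in C$, write $gc=c'g$ with $c'\in C$. Then $[g,x]^c=[gc,x]=[c'g,x]=[g,x]$. So $C$ centralises $W$, and $W$ is abelian because $W/(W\cap C)$ is cyclic. Coprime action now gives $P=WC$ and $W\cap C=1$. Hence $W\leqslant\ze{P}$ and $\abs{W}\leq p$.
\end{proof}

\begin{theorem}[{\cite[Theorems E and F]{FMO}}]
Let $G=AB$ be a mutually permutable product satisfying $(*_p)$ for every prime $p$. Then:

\emph{(1)} $G$ is supersoluble, and the Sylow subgroups of $G/\fit{G}$ are elementary abelian.

\emph{(2)} If, for every prime $p$, we have $p^2\nmid\abs{x^G}$ for all $p$-regular $x\in A\cup B$, then $\abs{G/\fit{G}}_p\leq p^2$ for every $p$.
\end{theorem}

\begin{proof}
(1) Theorem \ref{main} with $p=2$ shows that $G$ is soluble. Now apply Theorem \ref{psuper} and Theorem \ref{soluble} (1) to each prime.

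(2) Fix $p$. The hypotheses pass to quotients. After factoring out $\rad{p}{G}$ and then the Frattini subgroup, we may assume that $F=\fit{G}$ is an abelian $p'$-group. A Sylow $p$-subgroup $P=(P\cap A)(P\cap B)$ is then abelian and acts faithfully on $F=\ce{F}{P}\times[F,P]$. Also $N=FP$ is normal in $G$, since $G/F$ is abelian.

Put $L=(N\cap A)(N\cap B)$. Since $L=N\cap(N\cap A)B$, it is a subgroup normalised by $B$, and by symmetry also by $A$. Moreover, $L=(F\cap A)P(F\cap B)$. Hence $[F,P]\leqslant L\cap F=(F\cap A)(F\cap B)$, and so $\ce{P}{F\cap A}\cap\ce{P}{F\cap B}=1$. By symmetry, it suffices to prove that $\abs{P:\ce{P}{F\cap A}}\leq p$.

For $u\in F\cap A$ we have $\abs{P:\ce{P}{u}}=\abs{u^N}\leq p$. Suppose that $u,v\in F\cap A$ have distinct centralisers of index $p$ in $P$, and let $y\in\ce{P}{uv}$. Then $[u,y]=[v,y]^{-1}$ is centralised by $\ce{P}{u}\ce{P}{v}=P$ and lies in $[F,P]$, so it is trivial. Thus $\ce{P}{uv}=\ce{P}{u}\cap\ce{P}{v}$ has index $p^2$, which is impossible as $uv\in F\cap A$. So the proper subgroups among the $\ce{P}{u}$ all coincide, as required.
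\end{proof}

\end{document}
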